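# A short proof of pointwise stability of modulated periodic reaction–diffusion waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Zumbrun proved pointwise nonlinear stability of spectrally stable periodic reaction–diffusion waves under a nonlocalized phase modulation plus a perturbation decaying like $|x|^{-r}$, $r\ge 3/2$. We derive their theorem from the spectral hypotheses by two lemmas and an induction. The phase is updated at integer times by an explicit linear rule, so no modulated perturbation equation is needed and no derivatives are lost. The proof covers every $r>1$ and removes their decay hypothesis on the initial phase itself.

## 1. Introduction

### 1.1 Setting and results

Let $f\in C^2(\mathbb R^N,\mathbb R^N)$, and let $\phi$ be a nonconstant $1$-periodic stationary solution of
$$u_t=u_{xx}+cu_x+f(u),\qquad x\in\mathbb R. \tag{1}$$
Put $V=df(\phi)$ and $L=\partial_x^2+c\partial_x+V$, so that $L\phi'=0$. The Bloch operators $L_\xi=e^{-i\xi x}Le^{i\xi x}$ act on $L^2_{\rm per}(0,1)$. The $L^2(\mathbb R)$-spectrum of $L$ is the union of their spectra over $\xi\in[-\pi,\pi)$. Throughout, we assume diffusive spectral stability:

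- **(D1)** $\sigma(L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
- **(D2)** $0$ is an algebraically simple eigenvalue of $L_0$.
- **(D3)** For some $\theta>0$, $\operatorname{Re}\sigma(L_\xi)\le-\theta\xi^2$ for all $\xi\in[-\pi,\pi)$.

The eigenvalue of $L_\xi$ that continues $0$ is analytic and satisfies $\overline{\lambda(\xi)}=\lambda(-\xi)$. With (D3), this gives
$$\lambda(\xi)=-ia\xi-b\xi^2+O(|\xi|^3),\qquad a\in\mathbb R,\quad b>0. \tag{2}$$

**Theorem 1.** *Let $r>1$. There are $E_*,C,M'>0$ with the following property. Suppose $u_0$ is continuous, $h_0\in C^1(\mathbb R)$, $0<E_0\le E_*$, and*
$$|u_0(x-h_0(x))-\phi(x)|+|h_0'(x)|\le E_0(1+|x|)^{-r}.$$
*Then the solution $u$ of (1) with data $u_0$ is global, and there is a bounded $\psi\in C^1(\mathbb R\times[0,\infty))$ with $\psi(\cdot,0)=h_0$ such that, for $x\in\mathbb R$ and $t>0$,*
$$|u(x-\psi(x,t),t)-\phi(x)|+|\psi_x|+|\psi_t|\le CE_0\Big[(1+|x-at|+\sqrt t)^{-r}+(1+t)^{-1/2}e^{-\frac{|x-at|^2}{M't}}\Big]. \tag{3}$$
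*If also $h_0''\in L^\infty$, then $\psi\in W^{2,\infty}(\mathbb R\times(0,\infty))$.*

This contains the main theorem of Jung and Zumbrun [JZ, Theorem 1.1]. They assume in addition that:

- $r\ge3/2$;
- $u_0(\cdot-h_0)-\phi\in H^2$, which makes $u_0$ continuous;
- the limits $h_{\pm\infty}$ of $h_0$ satisfy $|h_{+\infty}|=|h_{-\infty}|\le E_0$;
- $|h_0''(x)|+|h_0(x)-h_{\pm\infty}|\le E_0(1+|x|)^{-r}$ for $\pm x>0$.

Theorem 1 follows from a more general statement that is easier to prove: the perturbation is dominated by the heat evolution of its initial bound. Fix $\kappa>0$. Call $m:\mathbb R\to(0,\infty)$ a *weight* if
$$m(y)\le e^{\kappa|x-y|}m(x)\qquad\text{for all }x,y.$$
With a constant $M>0$ that depends only on $L$ and $\phi$, fixed in Lemma 3, let
$$\Gamma_t(x)=(4\pi Mt)^{-1/2}e^{-(x-at)^2/(4Mt)}.$$

**Theorem 2.** *Let $\rho$ be an integrable weight, and put $H_t=\Gamma_t*\rho$, $H_0=\rho$. There are $\varepsilon_*,C>0$ with the following property. Suppose $u_0$ is continuous, $h_0\in C^1(\mathbb R)$, $0<\varepsilon\le\varepsilon_*$, and*
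$$|u_0(x-h_0(x))-\phi(x)|+|h_0'(x)|\le\varepsilon\rho(x).$$
*Then $u$ is global, and there is $\psi\in C^1(\mathbb R\times[0,\infty))$ with $\psi(\cdot,0)=h_0$, $|\psi-h_0|\le C\varepsilon$, and*
$$|u(x-\psi(x,t),t)-\phi(x)|+|\psi_x(x,t)|+|\psi_t(x,t)|\le C\varepsilon H_t(x). \tag{4}$$
*If also $h_0''\in L^\infty$, then $\psi\in W^{2,\infty}(\mathbb R\times(0,\infty))$.*

### 1.2 Previous work

Diffusive stability under localized perturbations was developed by Schneider [S] and by Johnson and Zumbrun [JoZ]. Jung [J] obtained pointwise bounds in that setting. Nonlocalized modulations were treated by Sandstede, Scheel, Schneider and Uecker [SSSU] and by Johnson, Noble, Rodrigues and Zumbrun [JNRZ]. Later work allows large phase offsets [IS], bounded perturbations [dR], and large bounded modulations [AdR]. These results on nonlocalized data give decay in norms, and not the spatial profile (3).

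To my knowledge, [JZ] is the only previous proof of (3). The table lists its ingredients and what replaces each one here.

| In [JZ] | Here |
|---|---|
| The Green function decomposition of [J], which uses resolvent kernel bounds and a separate argument for the far field | One upper bound, proved from the powers of a compact operator (Lemma 3(a)) |
| Three propositions on the modulational data $\phi'h_0$ | Subtraction of a constant (Lemma 3(b)) |
| The quasilinear perturbation equation of [JoZ], with an implicitly defined phase | An explicit phase and a Taylor expansion over one time step (Lemma 4) |
| The nonlinear stability theorem of [JNRZ], to bound a derivative of the perturbation | Not needed |
| Space–time convolution estimates requiring $r\ge3/2$ | The identity $\Gamma_s*\Gamma_t=\Gamma_{s+t}$ |

### 1.3 What is new

The main contribution is the proof, which uses no result from the papers above. It also yields the range $r>1$, general weights, and the weaker hypotheses on $h_0$. It settles two points left open in [JZ, §1.5]: far-field bounds are obtained directly from the Bloch representation, and the hypothesis on $h_0-h_{\pm\infty}$ is eliminated.

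Several ideas are borrowed. The modulated perturbation $v=u(x-\psi,t)-\phi$ comes from [DSSS, JoZ]. Lemma 4 is a discrete counterpart of the observation in [JoZ] that $v+\phi'\psi$ solves the linearized equation up to quadratic terms. Obtaining Gaussian bounds by optimizing an exponential weight or a complex frequency is classical [D, ZH]; see also [J]. Phases read off cell by cell appear in [SW]. Phases constructed one time interval at a time appear, for other problems, in [vW, dRvW].

## 2. Preliminaries

The constants $C$, and those implied by $O(\cdot)$, depend only on $f,c,\phi,\kappa,\rho$. They may change from line to line.

**Cutoff.** Modify $f$ outside the ball $\{|u|\le\|\phi\|_\infty+1\}$ so that it has compact support. This changes neither $\phi$ nor $L$. Bounded continuous data now give a unique global solution that is bounded on bounded time intervals. We check at the end that the solution stays in the ball.

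**The time-one operator.** Let $S=e^{L}$. It commutes with integer translations, and $S\phi'=\phi'$. Let $k_t(x)=(4\pi t)^{-1/2}e^{-(x+ct)^2/(4t)}$. The kernel $G_t$ of $e^{tL}$ and the kernel $G=G_1\in C^1(\mathbb R^2)$ of $S$ satisfy the classical short-time bounds
$$|G_t(x,y)|\le Ck_t(x-y)\quad(0<t\le1),\qquad |G|+|\partial_xG|+|\partial_yG|\le Ce^{-(x-y)^2/C}. \tag{5}$$

To see this, let $T_t$ be convolution with $k_t$, and write
$$e^{tL}=T_t+\int_0^tT_{t-s}Ve^{sL}\,ds=T_t+\int_0^te^{sL}VT_{t-s}\,ds.$$
Iteration gives $|G_t(x,y)|\le e^{t\|V\|_\infty}k_t(x-y)$. Now differentiate the kernel of the first formula in $x$, and that of the second in $y$. The derivative bounds follow because $k_t+\sqrt t\,|k_t'|\le C\tilde k_t$, where $\tilde k_t(x)=(8\pi t)^{-1/2}e^{-(x+ct)^2/(8t)}$ is again a convolution semigroup.

For each $\beta>0$, (5) implies, uniformly in $x_0\in\mathbb R$ and $t\in[0,1]$,
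$$|g|\le e^{\beta|\cdot-x_0|}\quad\Longrightarrow\quad |e^{tL}g|+|(Sg)'|\le C_\beta\, e^{\beta|\cdot-x_0|}. \tag{6}$$

**Reading off the phase.** For continuous $w$, define
$$\ell w(x)=\frac1Z\int_x^{x+1}\phi'\cdot w\,dy,\qquad Z=\int_0^1|\phi'|^2dy,\qquad Aw=\big(w-\phi'\,\ell w,\ (\ell w)'\big).$$
The norm of a pair is the sum of the norms of its entries. By periodicity,
$$(\ell w)'(x)=Z^{-1}\phi'(x)\cdot\big(w(x+1)-w(x)\big). \tag{7}$$
The operator $A$ commutes with integer translations, and
$$\ell\phi'=1,\qquad A\phi'=0,\qquad |Aw(x)|\le C\sup_{[x,x+1]}|w|. \tag{8}$$

## 3. The linear estimate

Because $A$ annihilates the neutral mode, $AS^n$ gains a factor $n^{-1/2}$ over the heat kernel.

**Lemma 3.** *There is $M>0$ such that, for all integers $n\ge1$, bounded continuous $w$, and bounded scalar $h\in C^1$,*
$$\text{(a)}\quad |AS^nw|\le Cn^{-1/2}\,\Gamma_n*|w|,\qquad\qquad \text{(b)}\quad |AS^n(\phi'h)|\le C\,\Gamma_n*|h'|.$$

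**Proof.** For $\zeta=\xi+i\eta\in\mathbb C$, let
$$S_\zeta=e^{-i\zeta x}Se^{i\zeta x},\qquad A_\zeta=e^{-i\zeta x}Ae^{i\zeta x}$$
act on continuous $1$-periodic functions with the supremum norm. By (5), (7) and (8), both families are entire in $\zeta$, and
$$\|S_\zeta\|+\|A_\zeta\|\le Ce^{C\eta^2}. \tag{9}$$
Each $S_\zeta$ is compact, by (5) and the Arzelà–Ascoli theorem.

*Step 1: a bound on powers.* We claim that for some $B>0$,
$$\int_{-\pi}^{\pi}\|A_\zeta S_\zeta^{n-1}\|\,d\xi\le Cn^{-1}e^{n(a\eta+B\eta^2)}\qquad\text{for all }\eta\in\mathbb R,\ n\ge1. \tag{10}$$

For real $\xi$ we have $S_\xi=e^{L_\xi}$. The generalized eigenspace of a nonzero eigenvalue of $S_\xi$ is finite-dimensional and invariant under $e^{tL_\xi}$. On it, $S_\xi$ is therefore the matrix exponential of $L_\xi$. So (D1) and (D2) show that $1$ is an algebraically simple eigenvalue of $S_0$, with eigenvector $\phi'$, and that the rest of $\sigma(S_0)$ lies in a disc of radius less than $1$. By (D3), $S_\xi$ has spectral radius less than $1$ for $0<|\xi|\le\pi$. (The operators $S_\pi$ and $S_{-\pi}$ are similar.)

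An isolated simple eigenvalue of a holomorphic family of bounded operators continues holomorphically, together with its spectral projection [K, VII §1.3]. For small $\zeta$, write the eigenvalue of $S_\zeta$ near $1$ as $e^{\lambda(\zeta)}$, where $\lambda$ extends (2), and call its projection $P_\zeta$. Since $A\phi'=0$, we have $A_0P_0=0$. Thus, for small $\zeta$,
$$\|A_\zeta P_\zeta\|\le C|\zeta|,\qquad \operatorname{Re}\lambda(\zeta)\le a\eta+2b\eta^2-\tfrac b2\xi^2 .$$

If an operator has spectral radius less than $1$, some power of it has norm less than $1/2$. The same power of any nearby operator does too, so the powers decay exponentially, uniformly in a neighborhood. Apply this first to $S_\zeta(I-P_\zeta)$ at $\zeta=0$, which covers a small square $|\xi|,|\eta|\le\delta$. Then apply it to $S_\xi$ on the compact set $\delta\le|\xi|\le\pi$. We obtain $\gamma,\eta_0>0$ such that
$$\|A_\zeta S_\zeta^{n-1}\|\le C|\zeta|\,e^{n(a\eta+2b\eta^2-b\xi^2/2)}+Ce^{-\gamma n}\qquad(|\xi|\le\pi,\ |\eta|\le\eta_0).$$

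Decrease $\eta_0$ so that $|a|\eta_0\le\gamma/2$. Then $e^{-\gamma n}\le Cn^{-1}e^{na\eta}$ for $|\eta|\le\eta_0$. Also
$$\int_{-\pi}^\pi|\zeta|e^{-nb\xi^2/2}d\xi\le Cn^{-1}(1+\sqrt n\,|\eta|)\le Cn^{-1}e^{n\eta^2}.$$
This proves (10) for $|\eta|\le\eta_0$, with any $B\ge2b+1$. For $|\eta|\ge\eta_0$ and $B$ large, (9) alone gives
$$\|A_\zeta S_\zeta^{n-1}\|\le(Ce^{C\eta^2})^n\le e^{-n}e^{n(a\eta+B\eta^2)}.$$
Hence (10) holds for all $\eta$.

*Step 2: proof of (a).* Let $g$ be continuous and decay faster than every exponential. Both $S$ and $A$ preserve this class. Define the $1$-periodic function
$$\hat g_\zeta(x)=\sum_{j\in\mathbb Z}e^{-i\zeta(x+j)}g(x+j).$$
Termwise integration gives, for every fixed $\eta$,
$$g(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\zeta x}\hat g_\zeta(x)\,d\xi .$$
Since $S$ and $A$ commute with integer translations, the transform of $AS^{n-1}g$ is $A_\zeta S_\zeta^{n-1}\hat g_\zeta$.

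The kernel of $AS^n$ is $K_n(\cdot,y)=AS^{n-1}G(\cdot,y)$. Take for $g$ a column of $G(\cdot,y)$. By (5), $\|\hat g_\zeta\|_\infty\le Ce^{\eta y+C\eta^2}$. Inversion and (10) therefore give, for a sufficiently large $M$,
$$|K_n(x,y)|\le Cn^{-1}e^{-\eta(x-y-an)+Mn\eta^2}\qquad\text{for all }\eta\in\mathbb R.$$
The choice $\eta=(x-y-an)/(2Mn)$ yields $|K_n(x,y)|\le Cn^{-1/2}\Gamma_n(x-y)$, which proves (a).

*Step 3: proof of (b).* Fix $x$ and put $z=x-an$. Since $AS^n\phi'=0$, we may subtract the constant $h(z)$ from $h$. By (a),
$$|AS^n(\phi'h)(x)|\le Cn^{-1/2}\int\Gamma_n(x-y)\,\Big|\int_z^y|h'(s)|\,ds\Big|\,dy .$$
If $s$ lies between $z$ and $y$, then $(y-z)^2\ge(y-s)^2+(s-z)^2$. Hence
$$\Gamma_n(x-y)\le e^{-(y-s)^2/(4Mn)}\,\Gamma_n(x-s).$$
Integrating first in $y$ produces a factor $C\sqrt n$, which proves (b). ∎

## 4. One time step

The next lemma says that $v+\phi'h$ evolves linearly over one time step, up to an error quadratic in $v$ and $h'$. The size of $h$ does not enter, because a translation makes $h$ vanish at any given point.

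**Lemma 4.** *Let $u$ be a bounded continuous solution of (1) on $\mathbb R\times[0,1]$. Let $h\in C^1$ be bounded, and put $v(y)=u(y-h(y),0)-\phi(y)$. Suppose $|v|+|h'|\le m$ for a weight $m\le\frac12$. Define*
$$w=v+\phi'h,\qquad h_+=\ell Sw,\qquad v_+(y)=u(y-h_+(y),1)-\phi(y).$$
*Then, with $C$ independent of $u$, $h$ and $m$:*

*(a) $|h_+-h|+|h_+'|+|h_+''|\le Cm$;*

*(b) $\big|u\big(x-(1-\tau)h(x)-\tau h_+(x),\,t\big)-\phi(x)\big|\le Cm(x)$ for all $x\in\mathbb R$ and $t,\tau\in[0,1]$;*

*(c) $|v_++\phi'h_+-Sw|\le Cm^2$.*

**Proof.** We prove the three bounds at a fixed point $x$.

For a constant $\sigma$, replace $u$ by the solution $u(\cdot-\sigma,\cdot)$ and $h$ by $h-\sigma$. This leaves $v$ unchanged. Since $S\phi'=\phi'$ and $\ell\phi'=1$, it subtracts $\sigma\phi'$ from $w$ and $Sw$, and it subtracts $\sigma$ from $h_+$. So $v_+$ and the left sides of (a)–(c) are unchanged. We may therefore assume that $h(x)=0$.

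Put $\mu=m(x)$, $E(y)=e^{\kappa|y-x|}$ and $d=h_+(x)$. Since $m\le\min(\frac12,\mu E)$, integrating $h'$ from $x$ gives
$$|h(y)|\le\tfrac12|y-x|,\qquad |v|+|h'|+|h|+|w|\le C\mu E. \tag{11}$$
By (6), $Sw$ and $(Sw)'$ are $O(\mu)$ on $[x,x+1]$. The definition of $\ell$ and (7) now give (a). In particular, $d=O(\mu)$.

Let $p=u-\phi$ and $Y(y)=y-h(y)$. Then $p(Y(y),0)=v(y)+\phi(y)-\phi(y-h(y))$. Taylor's theorem and (11) give
$$|p(Y(y),0)|\le C\mu E(y),\qquad |p(Y(y),0)-w(y)|\le C\mu^2E(y)^2. \tag{12}$$
The map $Y$ is a $C^1$ diffeomorphism of $\mathbb R$ with $|Y(y)-x|\ge\frac12|y-x|$. Thus $E(y)\le E(Y(y))^2$, and so $|p(\cdot,0)|\le C\mu E^2$.

The function $p$ solves the semilinear equation
$$p_t=Lp+Q,\qquad Q=f(\phi+p)-f(\phi)-Vp,\qquad |Q|\le C\min(|p|,|p|^2).$$
Use Duhamel's formula, (6) and $|Q|\le C|p|$, and apply Gronwall's inequality to the bounded function $t\mapsto\|p(\cdot,t)/E^2\|_\infty$. This gives the first bound below. The second then follows from Duhamel's formula, (6) and $|Q|\le C|p|^2$:
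$$|p(\cdot,t)|\le C\mu E^2\quad(0\le t\le1),\qquad |p(\cdot,1)-Sp(\cdot,0)|\le C\mu^2E^4. \tag{13}$$
The left side of (b) equals $|p(x-\tau d,t)+\phi(x-\tau d)-\phi(x)|$, which is $O(\mu)$. This proves (b).

For (c), use Taylor's theorem, then (13), and then the change of variables $Y$:
$$\begin{aligned}
v_+(x)+\phi'(x)d&=p(x-d,1)+O(\mu^2)\\
&=\int G\big(x-d,Y(y)\big)\,Y'(y)\;p(Y(y),0)\,dy+O(\mu^2).
\end{aligned}$$
On the segment from $(x,y)$ to $(x-d,Y(y))$, the two coordinates differ by at least $\frac12|x-y|-C$. The mean value theorem, (5), (11) and $Y'=1-h'$ therefore give
$$\big|G\big(x-d,Y(y)\big)Y'(y)-G(x,y)\big|\le C\mu E(y)\,e^{-(x-y)^2/C}.$$
Together with both bounds in (12), this shows that the last integral equals
$$\int G(x,y)w(y)\,dy+O\Big(\mu^2\int E(y)^2e^{-(x-y)^2/C}dy\Big)=Sw(x)+O(\mu^2).$$
This proves (c). ∎

## 5. Proof of Theorem 2

**The majorant.** The weight inequality gives $\|\rho\|_{L^1}\ge2\rho(x)/\kappa$, so $\rho$ is bounded. Each $H_t$ is an average of translates of $\rho$. It is therefore a weight, with $H_t\le\|\rho\|_\infty$ and $\|H_t\|_{L^1}=\|\rho\|_{L^1}$. Moreover,
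$$\Gamma_s*H_t=H_{t+s},\qquad H_t\le C(1+t)^{-1/2},\qquad H_t\le CH_{t+\tau}\quad(0\le \tau\le1). \tag{14}$$
The second property uses $H_t\le\|\Gamma_t\|_\infty\|\rho\|_{L^1}$. The third follows from $H_{t+\tau}(x)\ge H_t(x)\int\Gamma_\tau(y)e^{-\kappa|y|}dy$.

**The iteration.** Since $h_0'\in L^1$, the function $h_0$ is bounded. So $x\mapsto x-h_0(x)$ is onto, and $u_0$ is bounded. Let $u$ be the global solution of the cut-off equation. Starting from $h_0$, define for $n\ge0$
$$v_n(x)=u(x-h_n(x),n)-\phi(x),\qquad w_n=v_n+\phi'h_n,\qquad h_{n+1}=\ell Sw_n.$$
All these functions are bounded and continuous, and $h_n\in C^1$. Put $R_n=w_{n+1}-Sw_n$. Then $v_{n+1}=Sw_n-\phi'\,\ell Sw_n+R_n$, so
$$(v_{n+1},h_{n+1}')=ASw_n+(R_n,0)=AS^{n+1}w_0+\sum_{k=0}^{n-1}AS^{n-k}R_k+(R_n,0). \tag{15}$$

**The induction.** We claim that, for a suitable $K\ge1$ and all small $\varepsilon$,
$$|v_n|+|h_n'|\le K\varepsilon H_n\qquad\text{for all }n\ge0. \tag{16}$$
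For $n=0$ this follows from the hypothesis. Suppose it holds for the indices $0,\dots,n$, and that $K\varepsilon\|\rho\|_\infty\le\frac12$. For $k\le n$, apply Lemma 4(c) on $[k,k+1]$ with $m=K\varepsilon H_k$. With (14), this gives
$$|R_k|\le CK^2\varepsilon^2H_k^2\le CK^2\varepsilon^2(k+1)^{-1/2}H_{k+1}.$$
By Lemma 3(a) and (14), for $k<n$,
$$|AS^{n-k}R_k|\le CK^2\varepsilon^2(n-k)^{-1/2}(k+1)^{-1/2}H_{n+1}.$$
These coefficients have a bounded sum:
$$\sum_{k=0}^{n-1}(n-k)^{-1/2}(k+1)^{-1/2}\le\int_0^n(n-s)^{-1/2}s^{-1/2}ds=\pi.$$
Finally, the two parts of Lemma 3 give
$$|AS^{n+1}w_0|\le C\,\Gamma_{n+1}*(|v_0|+|h_0'|)\le C\varepsilon H_{n+1}.$$
Inserting these bounds in (15), we obtain
$$|v_{n+1}|+|h_{n+1}'|\le C_1(\varepsilon+K^2\varepsilon^2)H_{n+1},$$
where $C_1\ge1$ is independent of $n$, $K$ and $\varepsilon$. Choose $K=2C_1$, and require also $\varepsilon\le K^{-2}$. This closes the induction and proves (16).

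**Intermediate times.** Let $\chi(s)=3s^2-2s^3$, and define
$$\psi(x,n+s)=h_n(x)+\chi(s)\big(h_{n+1}(x)-h_n(x)\big),\qquad 0\le s\le1.$$
Then $\psi(\cdot,0)=h_0$, and $\psi$ is $C^1$ because $\chi'(0)=\chi'(1)=0$. By (16) and Lemma 4(a),(b), the left side of (4) is at most $C\varepsilon H_n(x)$ for $t\in[n,n+1]$. Since $H_n\le CH_t$ there, (4) follows.

**Boundedness and regularity of $\psi$.** By Lemma 4(a), $h_n-h_0$ is integrable. Hence, by (16),
$$\|h_n-h_0\|_\infty\le\|h_n'-h_0'\|_{L^1}\le C\varepsilon,$$
and so $|\psi-h_0|\le C\varepsilon$. If $h_0''\in L^\infty$, Lemma 4(a) also bounds $\psi_{xx}$, $\psi_{xt}$ and $\psi_{tt}$ on the strips $n<t<n+1$, uniformly in $n$. As $\psi$ is $C^1$, it belongs to $W^{2,\infty}(\mathbb R\times(0,\infty))$.

**Removing the cutoff.** Since $\psi$ is bounded and continuous, $x\mapsto x-\psi(x,t)$ is onto. Thus (4) gives $|u|\le\|\phi\|_\infty+C\varepsilon$ everywhere. For small $\varepsilon$, the solution stays in the ball where $f$ was not modified. By uniqueness of bounded solutions, it is the solution of the original equation (1). ∎

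## 6. Proof of Theorem 1

The function $\rho(x)=(1+|x|)^{-r}$ is an integrable weight with $\kappa=r$. Apply Theorem 2 with $\varepsilon=E_0$. It remains to bound
$$H_t(x)=(4\pi Mt)^{-1/2}\int e^{-(z-y)^2/(4Mt)}\rho(y)\,dy,\qquad z=x-at,$$
by a constant times the bracket in (3). We take $M'=32M$; any larger value also works.

If $|z|\le\sqrt t$, then (14) gives $H_t(x)\le C(1+t)^{-1/2}\le C(1+t)^{-1/2}e^{-z^2/(M't)}$.

If $|z|>\sqrt t$, the region $|y|\ge|z|/2$ contributes at most
$$(1+|z|/2)^{-r}\le4^r(1+|z|+\sqrt t)^{-r}.$$
In the region $|y|<|z|/2$ we have $|z-y|\ge|z|/2$, so its contribution is at most
$$e^{-z^2/(32Mt)}(4\pi Mt)^{-1/2}\int e^{-(z-y)^2/(8Mt)}\rho(y)\,dy\le C(1+t)^{-1/2}e^{-z^2/(M't)}.$$
The last inequality uses $\rho\in L^\infty$ for $t\le1$ and $\rho\in L^1$ for $t\ge1$. This proves (3). ∎
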